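\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\F{\mathcal F}
\def\eps{\varepsilon}\def\dist{\operatorname{dist}}
\def\bmo{\mathbb H^2_{\rm BMO}}

\title{Quadratic BSDE systems with jumps:\\ existence without smallness or a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems of quadratic backward SDEs are known to be solvable when the terminal condition is small, or when the generator has a special structure. We show that most systems need neither. For a homogeneous quadratic generator we prove a dichotomy, decided by an explicit algebraic test. Either the solutions in $\mathcal S^\infty\times\bmo$ obey a maximum principle in some direction, or every bounded terminal condition is reached from every initial value by such a solution. The second case holds on an open set of quadratic maps whose Gaussian measure tends to one with the dimension. The existence theorem covers non-Markovian generators with arbitrary dependence on the jump variable. The same method shows that, on any compact connected manifold with a connection, every random variable is the terminal value of a BMO martingale. We also prove that, in the second case, asking for all exponential moments of the quadratic variation restores uniqueness but destroys existence.

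\medskip
\noindent{\bf Key words:} BSDE systems, quadratic growth, jumps, BMO, martingales on manifolds.

\noindent{\bf AMS subject classifications:} 60H10, 60H30, 58J65.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) with a Lipschitz generator are well posed in any dimension, by the theorem of Pardoux and Peng \cite{PP}. Kobylanski \cite{Ko} treated scalar equations with quadratic growth and a bounded terminal condition. The corresponding question for systems appears in Peng's list of open problems \cite{Pe}. In a filtration carrying a Brownian motion $B$ and a compensated jump measure $\widetilde\mu$, it asks when the $\R^n$-valued equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg_s(Y_s,Z_s,U_s)ds-\int_t^TZ_sdB_s-\int_t^T\!\!\int_EU_s(x)\widetilde\mu(dx,ds)
\end{equation}
has a solution for every bounded $\xi$, if $g$ grows quadratically in $z$.

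Tevzadze \cite{Te} solved the Brownian equation for small $\xi$ by a fixed-point argument, with $Y$ bounded and $Z$ of BMO type. Kazi-Tani, Possama\"i and Zhou \cite{KPZ} extended this method to jumps. They remove the smallness condition for scalar equations, but keep it for systems. An example of Frei and dos Reis \cite{FdR} shows that it cannot simply be dropped. Later work has therefore looked for structural conditions leading to a priori estimates. These include diagonal generators \cite{HT}, triangular ones \cite{JZ}, quadratic-linear and unidirectional ones \cite{Ja}, small BMO bounds \cite{HR}, and, in a Markovian setting, Lyapunov functions \cite{BF,XZ}. Recent contributions concern unbounded data \cite{FHT}, weak interactions \cite{HSZ} and a family of two-player games \cite{Wa}. To our knowledge, no existence result for large data is available for a typical fully coupled system.

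Our aim is to provide one. Suppose first that $g=Q(z)$, where $Q:\R^{n\times d}\to\R^n$ is homogeneous of degree two. We call a unit vector $a\in\R^n$ a \emph{barrier} if
\begin{equation}\label{barrier}
a\cdot Q(z)\le0\quad\text{whenever }a^\top z=0.
\end{equation}
A barrier yields a maximum principle for $a\cdot Y$. Diagonal, triangular, quadratic-linear and unidirectional generators all have barriers, and the a priori boundedness conditions of \cite{XZ} ask for a positively spanning family of them. We prove (Theorem \ref{dicho}) that
\begin{quote}
\emph{if $Q$ has no barrier, then for every bounded $\xi$ and every $y_0\in\R^n$, equation \eqref{bsde} has a solution with $Y_0=y_0$, $Y$ bounded and $Z\in\bmo$.}
\end{quote}
This applies for instance to $Q^i(z)=z^{i+1}\cdot z^{i+2}$, with indices modulo $n\ge5$. It is also the typical situation. A Gaussian quadratic map has a barrier with probability at most $e^{-cN^2}$, for large $N=(n-1)d$ (Theorem \ref{generic}). These results follow from an existence theorem for general random generators (Theorem \ref{main}), whose assumptions rule out any a priori bound on the solutions.

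An older form of the problem is to find a martingale on a manifold with a prescribed terminal value. Kendall \cite{Ke}, Picard \cite{Pi2}, Darling \cite{Da} and Arnaudon \cite{Ar} solved it under assumptions of convexity, curvature or smallness, and Picard \cite{Pi1} studied the circle. Theorem \ref{manifold} solves it on every compact connected manifold, for every connection and every terminal value. It also covers domains whose boundary is nowhere convex.

The proofs run the equation forward in time. We approximate $\xi$ by a sequence of adapted targets with summable increments, and we steer $Y$ to each target in turn. The main point is that steering over a distance $r$ costs $O(r)$ in expected quadratic variation, however short the available time, and can be done inside a bounded set. Several ingredients have precedents. Accelerated Brownian gambles are the basis of Dudley's representation theorem \cite{Du}, where the integrals are in general neither bounded nor square integrable. Tangential noise is used by Soner and Touzi \cite{ST} to represent curvature flows. Our boundary conditions reverse the convexity conditions of \cite{Da,BQR}. The approximation of $\xi$ is related to Varopoulos' extension theorem \cite{Va} and to the representation of L\"u, Yong and Zhang \cite{LYZ}. Particular systems with several solutions were found in \cite{Fr,JZ}, and the picture obtained here resembles that of De Lellis and Sz\'ekelyhidi \cite{DS} for the Euler equations.

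Two limitations should be stated. Our solutions are far from unique and are not Markovian, so they do not solve the associated parabolic systems. Proposition \ref{sharp} shows that, in the natural uniqueness class, solutions may not exist. Also, we do not decide the solvability of systems that have a barrier. This class contains both the solvable examples above and the counterexample of \cite{FdR}.

Section \ref{prelim} fixes the notations and approximates the terminal condition. Section \ref{sys} contains the assumptions and the steering estimate, and Section \ref{exist} the general existence theorem. Homogeneous generators are studied in Section \ref{homog} and manifolds in Section \ref{manif}. Section \ref{uniq} deals with uniqueness.

\section{Preliminaries}\label{prelim}

\subsection{Notations}

Let $(\Omega,\F,(\F_t)_{0\le t\le T},\P)$ satisfy the usual conditions. It carries a $d$-dimensional $(\F_t)$-Brownian motion $B$, with $d\ge1$, and an integer-valued random measure on $[0,T]\times E$ with compensator $\nu_t(\omega,dx)dt$. The compensated measure is $\widetilde\mu$, and it may vanish. Our only assumption on the filtration is
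\begin{equation}\label{leftc}
\F_T=\F_{T-}.
\end{equation}
This holds for the augmented filtration of a Brownian motion and a Poisson random measure. No martingale representation property is needed.

We write $\E_\tau$ for the conditional expectation given $\F_\tau$. Matrices carry the Frobenius norm, and $z^i\in\R^d$ is the $i$-th row of $z\in\R^{n\times d}$. A solution of \eqref{bsde} consists of a c\`adl\`ag adapted process $Y$ and predictable $Z,U$ such that \eqref{bsde} holds for all $t$ and
\[
\int_0^T\Big(|g_t(Y_t,Z_t,U_t)|+|Z_t|^2+\int_E|U_t(x)|^2\nu_t(dx)\Big)dt<\infty,\quad\P\text{-a.s.}
\]

\subsection{Standard spaces and norms}

The bounded c\`adl\`ag adapted processes form the space $\mathcal S^\infty$. The spaces $\mathbb H^2$ and $\mathbb J^2$ are defined by $\E\int_0^T|Z_t|^2dt<\infty$ and $\E\int_0^T\!\int_E|U_t|^2d\nu_t\,dt<\infty$. Finally, $Z\in\bmo$ means that
\[
\|Z\|^2_{\rm BMO}:=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_t|^2dt\Big\|_\infty<\infty,
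\]
where $\tau$ ranges over stopping times. We use two facts from \cite{Ka}. If $Z\in\bmo$, then $\E\exp(c\int_0^T|Z_t|^2dt)<\infty$ for some $c>0$. If $b\in\bmo$ is $\R^d$-valued, the stochastic exponential of $\int b\cdot dB$ is a positive uniformly integrable martingale.

\subsection{Approximation of the terminal condition}

Throughout, $t_k:=T(1-2^{-k})$ for $k\ge0$.

\begin{Lemma}\label{targets}
Let $(K,\dist)$ be a compact metric space or a closed subset of $\R^n$. Let $\xi$ and $x_{-1}$ be integrable $K$-valued random variables, measurable for $\F_T$ and $\F_0$ respectively. There are $K$-valued $\F_{t_k}$-measurable variables $x_k$, $k\ge0$, such that $\E\dist(x_k,\xi)\to0$ and
\begin{equation}\label{carleson}
\E_{t_k}\sum_{j\ge k}\dist(x_j,x_{j-1})\le2\,\E_{t_k}\dist(x_{k-1},\xi),\qquad k\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
Define $m_k(x):=\E_{t_k}\dist(x,\xi)$ through a regular conditional law. This function is $1$-Lipschitz and satisfies $\dist(x,x')\le m_k(x)+m_k(x')$. Let $x_k$ be an $\F_{t_k}$-measurable minimizer on $K$ of the continuous coercive function
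\[
x\longmapsto m_k(x)+\tfrac12\dist(x,x_{k-1}).
\]
Comparing with $x=x_{k-1}$ gives
\[
\tfrac12\dist(x_k,x_{k-1})\le\E_{t_k}\big[\dist(x_{k-1},\xi)-\dist(x_k,\xi)\big].
\]
Taking conditional expectations and summing yields \eqref{carleson}. Comparing with an arbitrary $x\in K$ gives
\[
m_k(x_k)\le m_k(x)+\tfrac12\dist(x,x_k)\le m_k(x)+\tfrac12\big(m_k(x)+m_k(x_k)\big),
\]
so that $m_k(x_k)\le3m_k(x)$. Hence $\E\dist(x_k,\xi)\le3\,\E\dist(\xi',\xi)$ for every $K$-valued $\F_{t_k}$-measurable $\xi'$. By \eqref{leftc}, the infimum of the right-hand side over $\xi'$ tends to $0$ as $k\to\infty$.
\end{proof}

\section{Quadratic systems with jumps}\label{sys}

\subsection{The generator}

The solutions that we construct have $U=0$. Our assumptions therefore concern only
\[
f_t(y,z):=g_t(y,z,0),
\]
which is supposed predictable for each $(y,z)$.

\begin{Assumption}[Quadratic growth]\label{growth}
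There are a constant $\gamma\ge0$ and a predictable process $\alpha\ge0$, with $\E\int_0^T\alpha_tdt<\infty$, such that $|f_t(y,z)|\le\alpha_t+\gamma|z|^2$ and
\[
|f_t(y,z)-f_t(y',z')|\le\big(\alpha_t+\gamma|z|^2+\gamma|z'|^2\big)|y-y'|+\big(\sqrt{\alpha_t}+\gamma|z|+\gamma|z'|\big)|z-z'|.
\]
\end{Assumption}

\begin{Assumption}[Absence of barriers]\label{nobar}
(i) There is $\eta>0$ with the following property. For all $(\omega,t,y)$, every unit vector $a\in\R^n$ and every $r>0$, some $z$ with $|z|\le r$ satisfies
\[
a\cdot f_t(y,z)\ge\eta r^2-\alpha_t.
\]
(ii) The same holds with the additional requirement $a^\top z=0$.
\end{Assumption}

\begin{Remark}
The usual structural conditions bound $a\cdot f$ from above for all $z$. Here we ask for a lower bound at a single $z$ for each $r$. Version (ii) is stronger than (i), and it is the one that produces bounded solutions. It cannot hold when $n=1$, so there is no conflict with the scalar uniqueness theory of \cite{Ko,KPZ}.
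\end{Remark}

\subsection{A steering estimate}

When $U=0$, equation \eqref{bsde} reads
\begin{equation}\label{forward}
dY_t=-f_t(Y_t,Z_t)dt+Z_tdB_t,
\end{equation}
and we regard $Z$ as a control. Set $R:=2+2/\eta$.

\begin{Lemma}\label{steer}
Let Assumptions \ref{growth} and \ref{nobar}(i) hold. There is a constant $\kappa$, depending only on $(\gamma,\eta)$, with the following property. Let $0\le s<s'\le T$ and $\eps\in(0,1]$, and let $x,y$ be integrable and $\F_s$-measurable. Then \eqref{forward} has a continuous solution on $[s,s']$ with $Y_s=y$ and $|Y_{s'}-x|\le\eps$, such that for every stopping time $\tau\in[s,s']$,
\begin{equation}\label{cost}
\E_\tau\int_\tau^{s'}|Z_t|^2dt\le\kappa\Big(|Y_\tau-x|+\E_\tau\int_\tau^{s'}\alpha_tdt\Big).
\end{equation}
Under Assumption \ref{nobar}(ii), it can be chosen so that in addition
\begin{equation}\label{confine}
|Y_t-x|\le\max(|y-x|,R+1),\qquad s\le t\le s'.
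\end{equation}
\end{Lemma}

\begin{proof}
{\bf Step 1: rescaling.} For $s\le t<s'$ and $\zeta\in\R^{n\times d}$ with $|\zeta|\le1$, put
\[
\lambda_t^2:=\Big(1+\frac8\eta\Big)\alpha_t+\frac1{s'-t},\qquad F_t(p,\zeta):=\lambda_t^{-2}f_t(p,\lambda_t\zeta),\qquad\Lambda:=1+2\gamma.
\]
The integral $\int_s^t\lambda^2$ is a.s. finite for $t<s'$, and it is infinite for $t=s'$. Since $\alpha\le\lambda^2$, Assumption \ref{growth} gives
\[
|F_t|\le\Lambda,\qquad|F_t(p,\zeta)-F_t(p',\zeta')|\le\Lambda\big(|p-p'|+|\zeta-\zeta'|\big).
\]
Let $\Pi_a:=I-aa^\top$ if we work under Assumption \ref{nobar}(ii), and $\Pi_a:=I$ otherwise. Since $\alpha\le\eta\lambda^2/8$, Assumption \ref{nobar} with $r=\lambda_t$ gives, for all $p$ and all unit vectors $a$,
\begin{equation}\label{good}
\max_{|\zeta|\le1}a\cdot F_t(p,\Pi_a\zeta)\ge7\eta/8.
\end{equation}
Write $a(p):=(p-x)/|p-x|$. This map is $1$-Lipschitz on $\{|p-x|\ge1\}$, and $\|\Pi_a-\Pi_{a'}\|_{\rm op}\le2|a-a'|$. On that set, therefore, the function
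\[
H_t(p,\zeta):=a(p)\cdot F_t(p,\Pi_{a(p)}\zeta)
\]
is $4\Lambda$-Lipschitz in $p$. Put $\delta:=\min(1,\eta/(16\Lambda))$, and fix a dense sequence $(\zeta^{(i)})$ in the unit ball of $\R^{n\times d}$.

\medskip
{\bf Step 2: construction on $[s,s')$.} Let $\rho_t:=|Y_t-x|$. We define $Y$ through successive episodes, the first of which begins at $s$. An episode beginning at the stopping time $\sigma$ is of one of three types.
\begin{itemize}
\item \emph{Resting}, if $\rho_\sigma\le\eps/2$. Take $Z=0$ until $\rho$ reaches $\eps$.
\item \emph{Radial}, if $\eps/2<\rho_\sigma\le R$. Take $Z_t=\lambda_ta(Y_t)e_1^\top$, where $e_1$ is the first basis vector of $\R^d$, until $\rho$ reaches $\eps/2$ or $R+1$.
\item \emph{Outer}, if $\rho_\sigma>R$. Let $\zeta_t$ be the first $\zeta^{(i)}$ such that $H_t(Y_\sigma,\zeta^{(i)})>3\eta/4$. It exists by \eqref{good}, and it is predictable after $\sigma$. Take $Z_t=\lambda_t\Pi_{a(Y_t)}\zeta_t$ until $|Y_t-Y_\sigma|$ reaches $\delta$.
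\end{itemize}
Replacing $a(p)$ by $(p-x)/\max(|p-x|,\eps/2)$ changes none of these dynamics. In each episode, \eqref{forward} is thus a forward equation whose drift and diffusion coefficients are Lipschitz in $Y$, with constants $C\lambda_t^2$ and $C\lambda_t$. After localizing $\int\lambda^2$, Picard iteration gives a unique adapted solution.

At all times $|Z|\le\lambda$ and $|f(Y,Z)|\le\Lambda\lambda^2$. If the episodes accumulated at a time smaller than $s'$, then $Y$ would have a limit there. However, each completed episode other than the first moves $Y$ by at least $\min(\eps/2,\delta)$. So there is no accumulation, and $Y$ is defined on $[s,s')$.

\medskip
{\bf Step 3: the cost.} Away from $x$, It\^o's formula gives, with $a=a(Y_t)$,
\[
d\rho_t=a^\top Z_tdB_t+\Big(-a\cdot f_t(Y_t,Z_t)+\frac{|Z_t|^2-|a^\top Z_t|^2}{2\rho_t}\Big)dt.
\]
In a radial episode the last fraction vanishes, so that
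\begin{equation}\label{radial}
d\rho_t\le\lambda_tdB^1_t+\Lambda\lambda_t^2dt.
\end{equation}
In an outer episode we have $\rho_t\ge R-1\ge2/\eta$ and $H_t(Y_t,\zeta_t)\ge3\eta/4-4\Lambda\delta\ge\eta/2$. Hence
\begin{equation}\label{outer}
d\rho_t\le a^\top Z_tdB_t-\frac\eta4\lambda_t^2dt.
\end{equation}
Define a concave increasing function $\psi$ on $[0,\infty)$ by
\[
\psi(0)=0,\qquad\psi'(r)=\frac4\eta+\Big(1+\frac4\eta\Big)e^{4\Lambda(R+1-r)},
\]
and let $\kappa:=\psi'(0)$. Then $0\le\psi(r)\le\kappa r$ and $\psi'\ge4/\eta$. On $[0,R+1]$ we also have
\[
\tfrac12\psi''+\Lambda\psi'=\frac{4\Lambda}\eta-\Lambda\Big(1+\frac4\eta\Big)e^{4\Lambda(R+1-r)}\le-1.
\]
By \eqref{radial} and \eqref{outer}, the drift of $\psi(\rho)$ is at most $-\lambda^2$ in radial and outer episodes. In a resting episode $Y$ is absolutely continuous with speed at most $\alpha$, so that $d\psi(\rho_t)\le\kappa\alpha_tdt$. Let $J$ be the indicator of the radial and outer episodes. We have shown that
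\[
\psi(\rho_t)+\int_s^tJ_r\lambda_r^2dr-\kappa\int_s^t\alpha_rdr
\]
is a local supermartingale on $[s,s')$. It starts from an integrable variable and is bounded below by an integrable variable. It is therefore a supermartingale, and for $\tau<s'$,
\begin{equation}\label{clock}
\E_\tau\int_\tau^{s'}J_t\lambda_t^2dt\le\kappa\Big(\rho_\tau+\E_\tau\int_\tau^{s'}\alpha_tdt\Big).
\end{equation}
Since $|Z|\le J\lambda$, this proves \eqref{cost}.

\medskip
{\bf Step 4: the endpoint.} By \eqref{cost} and Assumption \ref{growth}, both $|Z|^2$ and $|f(Y,Z)|$ are integrable up to $s'$. Thus $Y$ extends continuously to $s'$. On $\{\rho_{s'}>\eps\}$ we have $J=1$ in a left neighborhood of $s'$, and so $\int_s^{s'}J\lambda^2=\infty$. By \eqref{clock}, this event is negligible.

Finally, under Assumption \ref{nobar}(ii), we have $a^\top Z=0$ in outer episodes. By \eqref{outer}, $\rho$ decreases during them. In the other episodes $\rho\le R+1$. This proves \eqref{confine}.
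\end{proof}

\section{Existence for a large terminal condition}\label{exist}

\begin{Theorem}\label{main}
Let Assumption \ref{growth} hold. Let $\xi$ be $\F_T$-measurable and $y_0$ be $\F_0$-measurable.

{\rm(i)} Suppose that Assumption \ref{nobar}(i) holds and that $\xi$ and $y_0$ are integrable. Then \eqref{bsde} has a solution with $Y$ continuous, $U=0$, $Y_0=y_0$ and
\[
\E\int_0^T|Z_t|^2dt\le\kappa\Big(2+2\,\E|\xi-y_0|+\E\int_0^T\alpha_tdt\Big).
\]

{\rm(ii)} Suppose that Assumption \ref{nobar}(ii) holds, that $\sqrt\alpha\in\bmo$, and that $|\xi|,|y_0|\le m$ for a constant $m$. Then this solution can be chosen in $\mathcal S^\infty\times\bmo$, with
\[
\|Y\|_{\mathcal S^\infty}\le3m+3+\frac2\eta,\qquad\|Z\|_{\rm BMO}^2\le\kappa\Big(6m+5+\frac2\eta+\|\sqrt\alpha\|_{\rm BMO}^2\Big).
\]
\end{Theorem}

\begin{proof}
{\bf Step 1.} Apply Lemma \ref{targets} with $x_{-1}=y_0$. We take $K=\R^n$ in case (i), and the closed ball of radius $m$ in case (ii). Starting from $Y_0=y_0$, apply Lemma \ref{steer} successively on the intervals $[t_k,t_{k+1}]$, with target $x_k$ and $\eps=2^{-k}$. This defines a continuous solution of \eqref{forward} on $[0,T)$ such that
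\begin{equation}\label{track}
|Y_{t_{k+1}}-x_k|\le2^{-k},\qquad|Y_{t_{k+1}}-x_{k+1}|\le2^{-k}+|x_{k+1}-x_k|.
\end{equation}
Also $|Y_0-x_0|=|x_0-x_{-1}|$. Summing \eqref{cost} over $k$ and using \eqref{carleson} gives the estimate in (i).

It follows that $|Z|^2$ and $|f(Y,Z)|$ are integrable on $[0,T]$, so $Y$ extends continuously to $T$. Since $x_k\to\xi$ in $L^1$, \eqref{track} shows that $Y_T=\xi$. Hence $(Y,Z,0)$ solves \eqref{bsde}.

\medskip
{\bf Step 2.} In case (ii), $|Y_{t_k}-x_k|\le2m+1$ for all $k$. By \eqref{confine},
\[
|Y_t-x_k|\le2m+R+1,\qquad t_k\le t\le t_{k+1}.
\]
This gives the bound on $Y$. Let $\tau$ be a stopping time. On $\{t_k\le\tau<t_{k+1}\}$, use \eqref{cost} from $\tau$ to $t_{k+1}$, and then on each later interval. Together with \eqref{track} and \eqref{carleson} at time $t_{k+1}$, this yields
\[
\E_\tau\int_\tau^T|Z_t|^2dt\le\kappa\Big(|Y_\tau-x_k|+2+2\,\E_\tau|\xi-x_k|+\E_\tau\int_\tau^T\alpha_tdt\Big).
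\]
Since $|\xi-x_k|\le2m$, the BMO bound follows.
\end{proof}

\begin{Remark}\label{local}
The bound on $Y$ in (ii) involves neither $\alpha$ nor $\gamma$. It is thus enough that the assumptions hold for $|y|\le3m+3+2/\eta$: one composes $f$ with the projection of $y$ onto this ball. In particular, linear growth in $y$, as in \cite{KPZ}, is allowed.

The variable $\xi$ may depend on the jumps in any way, although $Y$ is continuous. Each jump of $\E_t[\xi]$ is offset by a jump of the conditional expectation of the remaining drift.
\end{Remark}

\begin{Corollary}\label{interp}
Let $f$ be as in Theorem \ref{main}(ii). Let $0=s_0<\dots<s_l=T$, and let $\xi_j$ be $\F_{s_j-}$-measurable with $|\xi_j|\le m$, where $\F_{0-}:=\F_0$. Then \eqref{bsde}, with $\xi=\xi_l$, has a solution in $\mathcal S^\infty\times\bmo$ such that $Y_{s_j}=\xi_j$ for all $j$ and $|Y|\le3m+3+2/\eta$.
\end{Corollary}

\begin{proof}
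Apply Theorem \ref{main} on each interval $[s_{j-1},s_j]$, and concatenate the solutions.
\end{proof}

\begin{Remark}
Take $\xi_j=(-1)^ja$ for a unit vector $a$. Taking expectations in \eqref{forward} on each interval gives $\gamma\,\E\int_0^T|Z|^2\ge2l-\E\int_0^T\alpha$. A fixed ball thus contains solutions of arbitrarily large energy. Consequently there is no Lyapunov function on that ball in the sense of \cite{XZ}.
\end{Remark}

\section{Homogeneous generators}\label{homog}

In this section $g=Q(z)$, where $Q:\R^{n\times d}\to\R^n$ is locally Lipschitz and $Q(rz)=r^2Q(z)$ for $r\ge0$. By scaling, there is a constant $L$ such that
\begin{equation}\label{lipQ}
|Q(z)-Q(z')|\le L(|z|+|z'|)|z-z'|.
\end{equation}
So Assumption \ref{growth} holds with $\alpha=0$. From now on $\Pi_a=I-aa^\top$, and barriers are defined by \eqref{barrier}.

\subsection{The dichotomy}

\begin{Theorem}\label{dicho}
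{\rm(i)} The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $Q$ has no barrier.
\item[\rm(b)] For every bounded $\xi$ and every $y_0\in\R^n$, equation \eqref{bsde} has a solution with $Y_0=y_0$ and $(Y,Z)\in\mathcal S^\infty\times\bmo$.
\end{itemize}
If $a$ is a barrier, every solution in this class satisfies $a\cdot Y_t\le\operatorname{ess\,sup}(a\cdot\xi)$.

{\rm(ii)} The following statements are equivalent.
\begin{itemize}
\item[\rm(a$'$)] There is no unit vector $a$ with $a\cdot Q(z)\le0$ for all $z$.
\item[\rm(b$'$)] For every integrable $\xi$ and every $y_0\in\R^n$, equation \eqref{bsde} has a solution with $Y_0=y_0$ and $(Z,U)\in\mathbb H^2\times\mathbb J^2$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Under (a), the continuous function $a\mapsto\max_{|\zeta|\le1}a\cdot Q(\Pi_a\zeta)$ is positive on the unit sphere. Let $\eta>0$ be its minimum. By homogeneity Assumption \ref{nobar}(ii) holds, and Theorem \ref{main} gives (b).

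Now let $a$ be a barrier, and consider a solution with $(Y,Z)\in\mathcal S^\infty\times\bmo$. We use a change of measure, as in \cite{XZ}. By \eqref{lipQ},
\[
a\cdot Q(Z)\le a\cdot Q(\Pi_aZ)+2L|Z||a^\top Z|\le2L|Z||a^\top Z|=a^\top Zb,
\]
where $b:=2L|Z|\,Z^\top a/|Z^\top a|$, with $0/0=0$. Since $b\in\bmo$, the stochastic exponential of $\int b\cdot dB$ defines a probability equivalent to $\P$. Under it, $B-\int b\,dt$ is a Brownian motion. The jump integral remains a local martingale, because its covariation with the density is zero. Hence $a\cdot Y$ is a bounded local submartingale under this probability, and the maximum principle follows. In particular, (b) fails for $\xi=0$ and $y_0=a$.

(ii) Under (a$'$), the same compactness argument gives Assumption \ref{nobar}(i), and Theorem \ref{main}(i) applies. If instead $a\cdot Q\le0$, taking expectations in \eqref{bsde} gives $a\cdot y_0\le\E[a\cdot\xi]$, so (b$'$) fails.
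\end{proof}

\begin{Remark}
Existence is stable under perturbation. Suppose that $Q$ has no barrier, and let $\eta$ be as above. Let $g_t(y,z,0)=Q(z)+h_t(y,z)$, where $h$ satisfies Assumption \ref{growth} with $\sqrt\alpha\in\bmo$, and $|h_t(y,z)|\le\alpha_t+\frac\eta2|z|^2$. Then Assumption \ref{nobar}(ii) holds with $\eta/2$, and Theorem \ref{main}(ii) applies. By Remark \ref{local}, we may also take for $h$ any uniformly Lipschitz generator with $h(0,0)$ bounded.
\end{Remark}

\begin{Example}
Let $n\ge5$, $d\ge1$ and $Q^i(z)=z^{i+1}\cdot z^{i+2}$, with indices modulo $n$. We check that $Q$ has no barrier. Using one column of $z$, it suffices to find, for each $a\ne0$, a vector $v\perp a$ with
\[
q(v):=\sum_ia_iv_{i+1}v_{i+2}>0.
\]
Call $\{i+1,i+2\}$ an edge if $a_i\ne0$.

Suppose that two edges are disjoint. As $n\ge5$, the restriction of $q$ to their four coordinates has the form $w_2(c_1w_1+c_2w_3)+c_3w_3w_4$, with $c_1c_3\ne0$. Its signature is $(2,2)$. So $q$ is positive definite on a plane, and this plane meets $a^\perp$ nontrivially.

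Otherwise, after a cyclic shift, $a=(a_1,a_2,0,\dots,0)$ and $q=v_3(a_1v_2+a_2v_4)$. Take $v=a_2e_3+e_4$ if $a_2\ne0$, and $v=e_2+a_1e_3$ if $a_2=0$.
\end{Example}

\begin{Example}
Let $n=d=2$, and identify $\R^2$ with $\mathbb C$. The map $Q(z)=(z^1)^2+(z^2)^2$ has no barrier. Indeed, the rows $z^1=-a_2w$ and $z^2=a_1w$ satisfy $a^\top z=0$, and they give $Q(z)=w^2$, which is an arbitrary complex number.
\end{Example}

\subsection{Typical quadratic maps have no barrier}

Consider the maps $Q^i(z)=\langle z,A_iz\rangle$, where $A_1,\dots,A_n$ are symmetric operators on $\R^{n\times d}$. The space of such operators carries the Hilbert--Schmidt norm.

\begin{Theorem}\label{generic}
The maps without a barrier form an open set. Suppose that $N:=(n-1)d\ge4$ and that the $A_i$ are independent standard Gaussian. Then, outside an event of probability at most
\[
e^{-N^2/2}+201^n\,e^{-N^2/32},
\]
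the map $Q$ has no barrier, and \eqref{bsde} has a solution in $\mathcal S^\infty\times\bmo$ for every bounded $\xi$.
\end{Theorem}

Since $n\le N+1$, this probability tends to $0$ when $n\to\infty$, and also when $n\ge2$ is fixed and $d\to\infty$. Using a single column, the case $d=1$ also covers the isotropic generators $Q^i(z)=\sum_{j,k}\Gamma^i_{jk}z^j\cdot z^k$ with Gaussian coefficients.

\begin{proof}
Openness follows from the continuity of $\min_a\max_{|\zeta|\le1}a\cdot Q(\Pi_a\zeta)$ with respect to $Q$.

Let $A(a):=\sum_ia_iA_i$. Let $\Phi(a)$ be the Hilbert--Schmidt norm of the positive part of $\Pi_aA(a)\Pi_a$. Then $a$ is a barrier if and only if $\Phi(a)=0$. For a fixed unit vector $a$, the operator $\Pi_aA(a)\Pi_a$ is a standard Gaussian symmetric operator on the $N$-dimensional space $\{a^\top z=0\}$. By symmetry, $\E\Phi(a)^2=N(N+1)/4$.

The norm of the positive part is the distance to the cone of negative semidefinite operators, so it is $1$-Lipschitz. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\Phi(a)\le1$, and hence $\E\Phi(a)\ge N/2$. By Gaussian concentration,
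\[
\operatorname{Prob}\big(\Phi(a)\le N/4\big)\le e^{-N^2/32}.
\]

The linear map $a\mapsto A(a)$ is a $p\times n$ standard Gaussian matrix, with $p=nd(nd+1)/2\le4N^2$. Its operator norm exceeds $\sqrt p+\sqrt n+r$ with probability at most $e^{-r^2/2}$ \cite[Corollary 5.35]{Ve}. Taking $r=N$, this norm is at most $4N$ outside an event of probability $e^{-N^2/2}$. Since $\|\Pi_a-\Pi_{a'}\|_{\rm op}\le2|a-a'|$, we then have
\[
|\Phi(a)-\Phi(a')|\le20N|a-a'|
\]
for all unit vectors $a,a'$. The sphere has a $1/100$-net with at most $201^n$ points \cite[Lemma 5.2]{Ve}. If $\Phi>N/4$ on this net, then $\Phi>N/4-N/5>0$ on the whole sphere. A union bound and Theorem \ref{dicho} complete the proof.
\end{proof}

\section{Martingales on manifolds}\label{manif}

Let $M$ be a connected smooth manifold with a smooth linear connection $\nabla$. A continuous $M$-valued semimartingale $Y$ is a \emph{martingale} if
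\[
\chi(Y)-\frac12\int\nabla d\chi(dY,dY)
\]
is a local martingale for every smooth function $\chi$; see \cite{Em}. For processes driven by $B$, this is \eqref{forward} in local coordinates, with $f^i=\frac12\sum_{j,k}\Gamma^i_{jk}(y)z^j\cdot z^k$. If $c$ is a geodesic and $\beta$ is a continuous real local martingale, then $c(\beta)$ is a martingale.

Fix an auxiliary Riemannian metric, with distance $\dist$. We write $\langle Y\rangle$ for the corresponding quadratic variation.

\begin{Assumption}\label{domain}
$D=\{\varphi<0\}$ is connected, where $\varphi$ is smooth and $\{\varphi\le0\}$ is compact. At every $y$ with $\varphi(y)=0$, we have $d\varphi\ne0$, and some $v\in T_yM$ satisfies
\[
d\varphi(v)=0,\qquad\nabla d\varphi(v,v)<0.
\]
\end{Assumption}

This says that the boundary is nowhere convex. If $M$ is compact, the assumption holds with $\varphi\equiv-1$ and $D=M$.

\begin{Theorem}\label{manifold}
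Let Assumption \ref{domain} hold, and let $K\subset D$ be compact. For every $y_0\in K$ and every $K$-valued $\F_T$-measurable $\xi$, there is a $D$-valued martingale with $Y_0=y_0$, $Y_T=\xi$ and
\[
\sup_\tau\big\|\E_\tau[\langle Y\rangle_T-\langle Y\rangle_\tau]\big\|_\infty\le C.
\]
The constant $C$ does not depend on $y_0$, $\xi$ or $T$. In particular, when $M$ is compact, this holds for all $y_0\in M$ and all $M$-valued $\xi$.
\end{Theorem}

\begin{Remark}
On a round sphere of dimension at least two, let $h$ be the height function and $\varphi=\cos\theta-h$. The Hessian of $\varphi$ is $h$ times the metric, so Assumption \ref{domain} holds for the caps of radius $\theta\in(\pi/2,\pi)$. For $\theta<\pi/2$, in a Brownian filtration, Kendall \cite{Ke} proved existence and uniqueness. Existence therefore persists beyond the hemisphere, while uniqueness is lost.
\end{Remark}

\begin{proof}
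{\bf Step 1: moves.} Fix $s<s'$. Consider a stopping time $\sigma\in[s,s')$, an $\F_\sigma$-measurable geodesic $c$ with $c(0)=Y_\sigma$, and $\F_\sigma$-measurable numbers $b_-,b_+\in(0,1]$. A \emph{move} consists in running
\[
Y_t=c(\beta_t),\qquad\beta_t:=\int_\sigma^t(s'-r)^{-1/2}dB^1_r,
\]
until $\beta$ leaves $(-b_-,b_+)$. The clock of $\beta$ diverges at $s'$, so the move ends strictly before $s'$. Given $\F_\sigma$, it ends at $c(b_+)$ with probability $b_-/(b_-+b_+)$. All the geodesics used below have speed at most $2$. The expected quadratic variation of a move is then at most $4b_-b_+$. Conditionally on any stopping time during the move, its expected remaining quadratic variation is at most $4$.

We use two kinds of moves. By Assumption \ref{domain} and compactness, there are $\theta,\ell\in(0,1)$ with the following property. At every $p$ with $-\theta\le\varphi(p)<0$, we can choose measurably a unit vector $v\in\ker d\varphi$ such that
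\[
\varphi(\exp_p(rv))\le\varphi(p)-\theta r^2,\qquad|r|\le\ell.
\]
A \emph{return move} follows this geodesic, with $b_-=b_+=\ell$. It stays in $D$ and ends in $\{\varphi\le-\theta\ell^2\}$. Choose a compact connected set $K'\subset D$ containing this set and $K$. From any point of $D\setminus K'$, one return move leads into $K'$.

By uniform normal neighborhoods, there are $\ell_1\in(0,1]$ and $r_1>0$ with the following properties. Geodesics leaving $K'$ with unit initial speed stay in $D$, with speed at most $2$, for parameters in $[-\ell_1,\ell_1]$. If $p\ne p'$ lie in $K'$ and $\dist(p,p')\le r_1$, then $p'=\exp_p(bv)$, with $|v|=1$ and $0<b\le2\dist(p,p')\le\ell_1$. Here $(b,v)$ depends continuously on $(p,p')$. A \emph{step} from $p$ to $p'$ is the move along this geodesic with $b_-=\ell_1$ and $b_+=b$. It misses $p'$ with probability $b/(b+\ell_1)\le1/2$.

\medskip
{\bf Step 2: steering.} Since $K'$ is compact and connected, there is an integer $N$ such that any two of its points are joined by a chain in $K'$ with at most $N$ links, each of length at most $r_1$. A finite net provides a measurable choice of chains. We use a single link for points at distance at most $r_1$.

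Let $Y_s=y$ and $x$ be $K$-valued and $\F_s$-measurable. An \emph{attempt} follows the chain from the current position to $x$, step by step. At the first missed step, the attempt is abandoned. We then make a return move if the position is outside $K'$, and begin a new attempt. Once an attempt succeeds, $Y$ stays at $x$. If $y=x$, no move is made.

Each attempt uses at most $N+1$ moves, and it succeeds with conditional probability at least $2^{-N}$. So there are a.s. finitely many moves, and $Y_{s'}=x$. For every stopping time $\tau\in[s,s']$,
\begin{equation}\label{m1}
\E_\tau[\langle Y\rangle_{s'}-\langle Y\rangle_\tau]\le\kappa_1:=4(N+1)(1+2^N).
\end{equation}
If $0<\dist(x,y)\le r_1$, the first attempt is a single step. The expected total quadratic variation is then at most $4b\ell_1+\kappa_1b/\ell_1$, with $b\le2\dist(x,y)$. Combining this with \eqref{m1}, we find a constant $\kappa_2$, independent of $s$ and $s'$, such that in all cases
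\begin{equation}\label{m2}
\E_s[\langle Y\rangle_{s'}-\langle Y\rangle_s]\le\kappa_2\dist(x,y).
\end{equation}

\medskip
{\bf Step 3: conclusion.} Apply Lemma \ref{targets} in $K$, with $x_{-1}=y_0$. On $[t_k,t_{k+1}]$, steer from $x_{k-1}$ to $x_k$ as in Step 2. This defines a martingale on $[0,T)$. By \eqref{m1}, \eqref{m2} and \eqref{carleson}, for every stopping time $\tau<T$,
\[
\E_\tau[\langle Y\rangle_{T-}-\langle Y\rangle_\tau]\le\kappa_1+2\kappa_2\operatorname{diam}K.
\]
The process stays in the compact set $\{\varphi\le0\}$. For each smooth $\chi$, the bracket of $\chi(Y)$ and the variation of its drift are thus bounded by a multiple of $\langle Y\rangle_{T-}$. Hence $Y$ extends to a continuous martingale on $[0,T]$. Since $Y_{t_{k+1}}=x_k\to\xi$ in probability, we have $Y_T=\xi$.
\end{proof}

\section{Uniqueness and a priori estimates}\label{uniq}

We return to $g=Q(z)$, as in Section \ref{homog}. Every solution with $Z\in\bmo$ satisfies
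\begin{equation}\label{expmom}
\E\exp\Big(c\int_0^T|Z_t|^2dt\Big)<\infty
\end{equation}
for some $c>0$. The next result shows that existence and uniqueness lie on opposite sides of this integrability threshold.

\begin{Proposition}\label{sharp}
Suppose that $Q$ has no barrier.
\begin{itemize}
\item[\rm(i)] For every bounded $\xi$, a continuum of bounded solutions satisfy \eqref{expmom} for some $c>0$.
\item[\rm(ii)] For every bounded $\xi$, at most one bounded solution satisfies \eqref{expmom} for all $c>0$.
\item[\rm(iii)] There is a bounded $\xi$ for which no bounded solution satisfies \eqref{expmom} for all $c>0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Vary $y_0$ in Theorem \ref{dicho}.

(ii) Take two such solutions, and put $\beta:=L^2(|Z|+|Z'|)^2$. By \eqref{lipQ},
\[
2|Y-Y'|\,|Q(Z)-Q(Z')|\le\beta|Y-Y'|^2+|Z-Z'|^2.
\]
By It\^o's formula, $e^{\int_0^t\beta}|Y_t-Y'_t|^2$ is a local submartingale, the jump terms having the favorable sign. It is dominated by a multiple of the integrable variable $e^{\int_0^T\beta}$, and it vanishes at $T$. So it vanishes identically, and the martingale parts of the two solutions agree as well. The same argument applies on $[s,T]\times A$, for any $A\in\F_s$ on which the terminal values agree.

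(iii) For $k\ge1$, start at time $T/2$ from a fixed point of norm $R+k$. Run the outer episodes of Lemma \ref{steer}, in their tangential version, with $x=0$, $\alpha=0$ and $s'=T$. As soon as one of them ends in $\{\rho\le R\}$, set $Z=0$ from then on. During these episodes $\rho\ge R-1$, and \eqref{outer} reads $d\rho\le-\frac\eta4\lambda^2dt$. They therefore stop before $T$. We obtain a bounded solution $(Y^k,Z^k,0)$ on $[T/2,T]$ with
\[
|Y^k_{T/2}|=R+k,\qquad|Y^k_T|\le R,\qquad\int_{T/2}^T|Z^k_t|^2dt\le\frac{4(k+1)}\eta.
\]
Let $A_k:=\{k-1\le|B_{T/2}|<k\}$ and $\xi:=\sum_k\mathbf 1_{A_k}Y^k_T$, so that $|\xi|\le R$. Suppose that a bounded solution satisfies \eqref{expmom} for all $c$. By the proof of (ii), it coincides with $Y^k$ on $[T/2,T]\times A_k$. Thus $|Y_{T/2}|=R+k$ on $A_k$. Every $A_k$ has positive probability, which contradicts boundedness.
\end{proof}

\begin{Remark}
The solutions $Y^k$ show that $\|Y\|_{\mathcal S^\infty}$ cannot be estimated in terms of $\|\xi\|_\infty$, even among solutions with bounded quadratic variation. By Theorem \ref{generic}, such an a priori estimate therefore fails for most quadratic systems in high dimension, although these systems are solvable for all bounded data.
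\end{Remark}

\begin{thebibliography}{99}\small
\bibitem{Ar} M. Arnaudon, Differentiable and analytic families of continuous martingales in manifolds with connection, \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{BF} A. Bensoussan, J. Frehse, Smooth solutions of systems of quasilinear parabolic equations, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002).
\bibitem{BQR} R. Buckdahn, M. Quincampoix, A. R\u{a}\c{s}canu, Viability property for a backward stochastic differential equation and applications to partial differential equations, \emph{Probab. Theory Related Fields} 116 (2000).
\bibitem{Da} R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, \emph{Ann. Probab.} 23 (1995).
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi, The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).
\bibitem{Du} R. M. Dudley, Wiener functionals as It\^o integrals, \emph{Ann. Probab.} 5 (1977).
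\bibitem{Em} M. \'Emery, \emph{Stochastic Calculus in Manifolds}, Springer, 1989.
\bibitem{FHT} S. Fan, Y. Hu, S. Tang, Systems of quadratic BSDEs with unbounded terminal data, arXiv:2611.29271.
\bibitem{Fr} C. Frei, Splitting multidimensional BSDEs and finding local equilibria, \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{FdR} C. Frei, G. dos Reis, A financial market with interacting investors: does an equilibrium exist?, \emph{Math. Financ. Econ.} 4 (2011).
\bibitem{HR} J. Harter, A. Richou, A stability approach for solving multidimensional quadratic BSDEs, \emph{Electron. J. Probab.} 24 (2019).
\bibitem{HSZ} U. Horst, E. Schmidek, H. Zhang, Multidimensional quadratic BSDEs with weak interactions and their applications in mean-field games of controls, arXiv:2606.27640.
\bibitem{HT} Y. Hu, S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators, \emph{Stochastic Process. Appl.} 126 (2016).
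\bibitem{Ja} J. Jackson, The reverse H\"older inequality for matrix-valued stochastic exponentials and applications to quadratic BSDE systems, arXiv:2202.13886.
\bibitem{JZ} J. Jackson, G. \v{Z}itkovi\'c, Existence and uniqueness for non-Markovian triangular quadratic BSDEs, arXiv:2101.12302.
\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{KPZ} N. Kazi-Tani, D. Possama\"i, C. Zhou, Quadratic BSDEs with jumps: a fixed-point approach, arXiv:1208.5581.
\bibitem{Ke} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, \emph{Proc. London Math. Soc.} 61 (1990).
\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000).
\bibitem{LYZ} Q. L\"u, J. Yong, X. Zhang, Representation of It\^o integrals by Lebesgue/Bochner integrals, \emph{J. Eur. Math. Soc.} 14 (2012).
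\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990).
\bibitem{Pe} S. Peng, Open problems on backward stochastic differential equations, in \emph{Control of Distributed Parameter and Stochastic Systems}, Kluwer, 1999.
\bibitem{Pi1} J. Picard, Martingales sur le cercle, \emph{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989.
\bibitem{Pi2} J. Picard, Martingales on Riemannian manifolds with prescribed limit, \emph{J. Funct. Anal.} 99 (1991).
\bibitem{ST} H. M. Soner, N. Touzi, A stochastic representation for mean curvature type geometric flows, \emph{Ann. Probab.} 31 (2003).
\bibitem{Te} R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, \emph{Stochastic Process. Appl.} 118 (2008).
\bibitem{Va} N. Th. Varopoulos, BMO functions and the $\bar\partial$-equation, \emph{Pacific J. Math.} 71 (1977).
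\bibitem{Ve} R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, in \emph{Compressed Sensing}, Cambridge University Press, 2012.
\bibitem{Wa} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762.
\bibitem{XZ} H. Xing, G. \v{Z}itkovi\'c, A class of globally solvable Markovian quadratic BSDE systems and applications, \emph{Ann. Probab.} 46 (2018).
\end{thebibliography}

\end{document}
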